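\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Isom}{\mathrm{O}^+(1,n)}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\title{Comparing Hyperbolic Manifolds:\\ A Polynomial Time Algorithm and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
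\maketitle

\begin{abstract}
We show that, for every $n\geq 3$, homeomorphism of finite-volume hyperbolic $n$-manifolds given by geometric triangulations is decidable in polynomial time. The degree of the polynomial does not depend on the dimension: an input of $L$ bits takes time $2^{O(n^2)}L^{O(1)}$. The manifolds may be cusped or closed, orientable or not, and nothing is assumed about the systole or the shapes of the simplices. The algorithm needs only approximations of the input numbers. As an application, we decide in polynomial time, in each fixed dimension, whether one manifold covers another and whether two cusped manifolds are commensurable.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Goerner \cite{Goe} computes the Epstein--Penner decomposition by tiling hyperbolic space. He deduces that homeomorphism is decidable for oriented cusped hyperbolic $n$-manifolds given by geometric triangulations. His procedure uses exact algebraic numbers and comes with no bound on the running time. We keep the tiling, dispense with the decomposition, and obtain a polynomial time algorithm. The results are stated in Section~\ref{sec:applications}. Section~\ref{sec:previous} discusses earlier algorithms, and Section~\ref{sec:new} explains what is different in ours.

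\subsection{Applications}\label{sec:applications}

All manifolds are connected, complete, hyperbolic, of finite volume and of dimension $n\geq 3$. The simplices of a geometric triangulation may have finite or ideal vertices. As in \cite{Goe}, each simplex is encoded by a Gram matrix with algebraic entries; see Section~\ref{sec:encoding}. The total bit length of the input is $L$.

\subsubsection{The homeomorphism problem}

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that takes geometric triangulations of two hyperbolic $n$-manifolds, cusped or closed, orientable or not, and decides in time
\[ 2^{O(n^2)}L^{O(1)} \]
whether they are homeomorphic. If it is also given a common Margulis number $\mu\leq 1$ of the two manifolds, the time is $(n/\mu)^{O(n)}L^{O(1)}$. The implied constants are absolute.
\end{theorem}

\subsubsection{Varying the dimension}

A cusped manifold of high dimension needs many simplices. This gives a bound in terms of $L$ alone.

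\begin{corollary}\label{cor:uniform}
For cusped manifolds, with $n$ part of the input, homeomorphism is decidable in time $L^{O(\log L)}$. For each fixed $a>0$, it is decidable in time $L^{O(1)}$ among the cusped manifolds of all dimensions $n$ that have $n^{-a}$ as a Margulis number.
\end{corollary}

\subsubsection{Covers and commensurability}

\begin{theorem}\label{thm:covers}
Fix $n\geq 3$. Given geometric triangulations of hyperbolic $n$-manifolds $M$ and $M'$, each of the following is decidable in deterministic polynomial time:
\begin{enumerate}[label=(\alph*),nosep]
\item whether $M$ and $M'$ have a common cover whose degrees are at most $D$ and $D'$, for integers $D,D'$ given in unary;
\item whether $M$ is a finite cover of $M'$;
\item whether $M$ and $M'$ are commensurable, provided that $M$ is cusped or non-arithmetic.
\end{enumerate}
\end{theorem}

\begin{remark}
Three things are not achieved here. We do not prove a bound polynomial in $L$ for all dimensions at once. We do not treat triangulations that come without geometric data. And part (c) leaves out the closed arithmetic manifolds.
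\end{remark}

\subsection{Previous algorithms}\label{sec:previous}

In practice, cusped $3$-manifolds are compared with Weeks' heuristic \cite{Wee} for the Epstein--Penner decomposition \cite{EP}. Decidability in all dimensions also follows from work of Sela \cite{Sel} and Dahmani--Groves \cite{DG} on the isomorphism problem for groups, again without a time bound. For closed $3$-manifolds and arbitrary triangulations, Kuperberg \cite{Kup} gives an elementary recursive bound, and Scull \cite{Scu} gives $2^{2^{t^{O(t)}}}$ for hyperbolic ones with $t$ tetrahedra.

The closest quantitative work with geometric input bounds the number of Pachner moves between two geometric triangulations. Kalelkar--Phanse \cite{KP} do this for closed manifolds. Kalelkar--Raghunath \cite{KR} do it for cusped $3$-manifolds and obtain a doubly exponential algorithm, given a lower bound on the dihedral angles. Goodman--Heard--Hodgson \cite{GHH} decide commensurability of non-arithmetic cusped manifolds by running through their Epstein--Penner decompositions.

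\subsection{The new algorithm}\label{sec:new}

We list candidates for an isometry of the universal covers and test each one numerically. There are four ingredients.
\begin{itemize}
\item The tiling algorithm of \cite{HW,Goe} is fast near thick points, however degenerate the simplices are. We never tile deep inside a cusp or a Margulis tube.
\item A net in the thick part gives generators of the fundamental group, as in \cite{BGLM}. The relators may be exponentially long, and we never compute them. They stay in a ball of polynomial radius, and this is enough for an approximate conjugacy to certify an exact isomorphism.
\item A volume argument finds short group elements in every direction. Three of them determine a point, and $n$ more determine a frame at that point.
\item Trying all $n$-tuples would put $n$ in the exponent. Instead, one auxiliary vector singles out a tuple. This adapts the isolation lemma \cite{MVV}, as used by Haviv--Regev \cite{HR} for Euclidean lattices. To cope with approximate data, we combine it with an exchange inequality for $\log|\det|$ modelled on valuated matroids \cite{DW}.
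\end{itemize}

\subsection{Overview}

Section~\ref{sec:verified} fixes conventions, and Section~\ref{sec:trig} extracts bounds from the input. Section~\ref{sec:tiling} analyzes tiling, and Section~\ref{sec:thick} constructs the generators. Candidates are tested in Section~\ref{sec:test} and found in Section~\ref{sec:frames}. Section~\ref{sec:proofs} proves the results above, except for Theorem~\ref{thm:covers}(c), which is in Section~\ref{sec:comm}. Appendix~\ref{app:notation} collects the notation.

\section{Verified computations}\label{sec:verified}

\subsection{Hyperbolic space}

We work in the hyperboloid model $\Hn\subset\R^{1,n}$, with Lorentzian product $x\cdot y$, origin $o=(1,0,\dots,0)$ and isometry group $\Isom$. The closed ball about $x$ of radius $r$ is $B(x,r)$. For the Euclidean norm and the associated operator norm, we have
\[
d(x,y)\leq|x-y|,\qquad \|g\|=\|g^{-1}\|=e^{d(o,go)},\qquad \|g^{-1}-h^{-1}\|=\|g-h\|
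\]
for all $x,y\in\Hn$ and $g,h\in\Isom$.

\subsection{The problem and its size}

Let $M=\Gamma\backslash\Hn$ and $M'=\Gamma'\backslash\Hn$. Everything defined for $M$ has a primed version for $M'$. Fix integers $D,D'\geq 1$.

\begin{definition}
An element $g\in\Isom$ is a \textbf{match} if $K=\Gamma\cap g^{-1}\Gamma' g$ has index at most $D$ in $\Gamma$ and $gKg^{-1}$ has index at most $D'$ in $\Gamma'$.
\end{definition}

By Mostow--Prasad rigidity \cite{Pra}, every isomorphism between lattices in $\Isom$ is a conjugation. So a match exists if and only if $\Gamma$ and $\Gamma'$ have isomorphic subgroups of indices at most $D$ and $D'$. This is the question in Theorem~\ref{thm:covers}(a). For $D=D'=1$, it is the homeomorphism problem.

We fix a power of two $\mu\leq 1/2$ such that $2\mu$ is a Margulis number for $M$ and $M'$ (see Section~\ref{sec:margulis}). We put
\[ Q=(n/\mu)^n LDD'. \]
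Until Section~\ref{sec:comm}, all implied constants are absolute. The word \textbf{polynomial} and the symbol $\poly$ refer to a quantity bounded by $Q^{O(1)}$. For example, $n!$ is polynomial.

\subsection{Precision}

Elements of $\Gamma$ are stored as words of polynomial length in the face-pairings. Real numbers are derived from the input by polynomially many elementary operations, with operands at most $e^{\poly}$ and denominators at least $e^{-\poly}$ in absolute value. Hence any of them can be enclosed in an interval of length $2^{-b}$ in time $(Q+b)^{O(1)}$. Every comparison below leaves a gap in which either outcome is acceptable. In particular, we never test two algebraic numbers for equality.

\section{Geometric triangulations}\label{sec:trig}

\subsection{Encoding}\label{sec:encoding}

A \textbf{geometric triangulation} of $M$ consists of non-degenerate geodesic $n$-simplices $T_1,\dots,T_k$ whose facets are paired by isometries to give $M$. Their lifts, the \textbf{tiles}, form a locally finite tiling of $\Hn$.

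The input lists the gluing permutations and a Gram matrix $G_t=(v_i\cdot v_j)$ for each $T_t$. Here $v_i\in\Hn$ for a finite vertex, and $v_i$ is any future light-like representative for an ideal vertex. The entries of $G_t$ are written in the power basis of a real number field, which is given by a minimal polynomial and an isolating interval. The field may vary with $t$. We use two standard consequences:
\begin{itemize}[nosep]
\item the entries can be computed to $b$ bits in time $(L+b)^{O(1)}$;
\item every non-zero minor of $G_t$ has absolute value between $2^{-L^{O(1)}}$ and $2^{L^{O(1)}}$, by Liouville's inequality.
\end{itemize}
For fixed $n$, an encoding with a separate minimal polynomial for each entry can be converted to this one in polynomial time.

A geodesic $n$-simplex has volume at most $\pi/(n-1)!$ \cite[Section~6.1]{Thu}. In particular, $\vol M\leq \pi L$.

\subsection{Developed fundamental polyhedron}

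Developing along a spanning tree of the dual graph makes each $T_t$ a tile. The neighbor of $\gamma T_t$ across a facet is then $\gamma fT_{t'}$, where $f\in\Gamma$ is a \textbf{face-pairing}. The dual $2$-skeleton gives a presentation of $\Gamma$ on the face-pairings with relators of length $L^{O(1)}$. For $x\in\Hn$, let
\[
\delta(x)=\min_{\gamma\in\Gamma\setminus 1}d(x,\gamma x),\qquad m(x)=\#\{\gamma\in\Gamma: d(x,\gamma x)\leq 1\}.
\]

\begin{lemma}\label{lem:develop}
We can compute a development and an integer $\lambda=L^{O(1)}$ such that:
\begin{enumerate}[label=(\alph*),nosep]
\item every face-pairing has norm at most $e^\lambda$, and $\delta(o)\geq e^{-\lambda}$;
\item $B(o,\lambda)$ contains every finite vertex and meets every edge of each $T_t$;
\item every ideal vertex of each $T_t$ is fixed by a parabolic element of $\Gamma$ of norm at most $e^\lambda$.
\end{enumerate}
\end{lemma}

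\begin{proof}
First realize each simplex separately. Normalize $\sum v_i$ to be $o$ and apply Gram--Schmidt to $o,v_1,\dots,v_n$. By the bounds on minors, the matrix of vertices, its inverse and the unit normals of the facets have norm at most $2^{L^{O(1)}}$. The simplex contains a ball about $o$ of radius $2^{-L^{O(1)}}$.

A gluing isometry takes an outward normal to an inward normal, and takes the vertices $v_i$ of the facet to positive multiples $a_iv'_i$. The equations $a_ia_j\,v_i'\cdot v_j'=v_i\cdot v_j$ determine the $a_i$, since a facet has at least three vertices. So these isometries also have norm at most $2^{L^{O(1)}}$. Multiply them along the tree, keeping $T_1$ in place. This gives (a), since $\Gamma$ acts freely on the set of tiles. It gives (b), since an edge contains the normalization of $v_i+v_j$.

For (c), let $\xi$ be an ideal vertex of $T_t$. Consider the tiles reached from $T_t$ by crossing facets that have $\xi$ as a vertex. Seen from $\xi$, they are bounded Euclidean simplices with a neighbor across every facet, so there are infinitely many. Among the first $(n+1)k+1$ found by breadth-first search, there are distinct tiles $\gamma_1T_j,\gamma_2T_j$ with $\gamma_1^{-1}\xi=\gamma_2^{-1}\xi$. Then $\gamma=\gamma_1\gamma_2^{-1}$ is non-trivial, fixes $\xi$ and has word length $L^{O(1)}$. If it were loxodromic, the tiles $\gamma^iT_t$ would accumulate at its axis. So it is parabolic.
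\end{proof}

We take the same $\lambda$ for $M$ and $M'$. By (a), distinct $\gamma_1,\gamma_2\in\Gamma$ satisfy
\begin{equation}\label{eq:gap}
\|\gamma_1-\gamma_2\|\geq e^{-\lambda}/\|\gamma_1\|.
\end{equation}
Thus approximations suffice to recognize when two words give the same element.

\subsection{Counting orbit points}

The group $\Gamma$ is torsion-free. Taking powers of a shortest element gives the first of the following inequalities, and packing balls gives the second:
\begin{equation}\label{eq:mdelta}
m(x)\geq 1/\delta(x),\qquad\quad m(x)\leq (2/\eta)^{O(n)}\ \text{ if } 0<\eta\leq\min(1,\delta(x)).
\end{equation}
A ball of radius $r$ is covered by $e^{O(n(r+1))}$ balls of radius $1/2$, and each of these contains at most $m(x)$ points of $\Gamma x$. Hence
\begin{equation}\label{eq:doubling}
\#\{\gamma:\gamma x\in B(z,r)\}\leq e^{O(n(r+1))}m(x),\qquad m(z)\leq e^{O(n(d(x,z)+1))}m(x).
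\end{equation}

\begin{lemma}\label{lem:edges}
Every point of a tile is within distance $1$ of one of its edges. If $z$ lies on an edge of $T_t$, then $d(o,z)\leq 3\lambda+\log m(z)$.
\end{lemma}

\begin{proof}
Put the given point at the center of the Klein model. It is a convex combination of the vertices, so two vertices have non-positive Euclidean inner product. Their Euclidean midpoint has norm at most $1/\sqrt2$, and $\tanh^{-1}(1/\sqrt2)<1$.

For the second claim, choose $z_0\in B(o,\lambda)$ on the same edge. If $z$ lies between $z_0$ and a finite vertex, then $z\in B(o,\lambda)$. Otherwise, $z$ lies at some distance $r$ from $z_0$ towards an ideal vertex. The parabolic $\gamma$ of Lemma~\ref{lem:develop}(c) moves $z_0$ by at most $3\lambda$. The quantity $\sinh(d(z,\gamma z)/2)$ decays like $e^{-r}$ along the edge. So $1/m(z)\leq d(z,\gamma z)\leq e^{2\lambda-r}$.
\end{proof}

\section{Tiling algorithm}\label{sec:tiling}

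\subsection{The number of tiles}

\begin{proposition}\label{prop:count}
At most $L^{O(1)}e^{O(n(r+1))}m(x)^2$ tiles meet $B(x,r)$.
\end{proposition}

\begin{proof}
Suppose that $\gamma T_t$ meets $B(x,r)$. By Lemma~\ref{lem:edges}, $\gamma^{-1}x$ is within $r+1$ of a point $z$ on an edge of $T_t$. By the same lemma and \eqref{eq:doubling},
\[ d(o,z)\leq \ell:=3\lambda+O(n(r+1))+\log m(x). \]
The parts of the edges of $T_t$ inside $B(o,\ell)$ are covered by $O(n^2\ell)$ unit balls. Apply \eqref{eq:doubling} to the concentric balls of radius $r+2$, and sum over $t$.
\end{proof}

\subsection{The algorithm}

A point is \textbf{located} if we know a tile within distance $2$ of it. All points we use have polynomial distance from $o$. The following is a coarse form of the tiling algorithm in \cite{Goe}.

\begin{algorithm}[Tiling a ball]\label{alg:tile}\leavevmode\\
\textbf{Input:} A located point $x$ and a radius $r\geq2$.\\
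\textbf{Output:} A list containing all tiles that meet $B(x,r)$, and only tiles that meet $B(x,r+2)$.
\begin{enumerate}[nosep]
\item Start a breadth-first search at the known tile. Use \eqref{eq:gap} to avoid repetitions.
\item For each tile reached, estimate the distance from $x$ to its $1$-skeleton with error below $1/4$.
\item If the estimate is at most $r+3/2$, list the tile and continue across its facets.
\end{enumerate}
\end{algorithm}

The output is correct by Lemma~\ref{lem:edges}, because the tiles meeting a ball are connected through facets. By Proposition~\ref{prop:count}, the time is polynomial whenever $m(x)$ and $e^{nr}$ are. If we have no bound on $m(x)$, we impose a polynomial \textbf{cap} on the number of tiles and abandon the search when it is exceeded. The algorithm has two uses.
\begin{itemize}
\item We can locate a point $z\in B(x,r)$. Take the listed tile whose $1$-skeleton has the least estimated distance from $z$.
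\item Given a second located point $y$, we can list all $\gamma\in\Gamma$ with $d(x,\gamma y)\leq r$, and only elements with $d(x,\gamma y)\leq r+1$. Indeed, the former move the known tile near $y$ to a tile meeting $B(x,r+2)$.
\end{itemize}

\section{Generators from the thick part}\label{sec:thick}

\subsection{Margulis numbers}\label{sec:margulis}

A number $\eta>0$ is a \textbf{Margulis number} for $M$ if any two non-trivial elements of $\Gamma$ that move a common point by less than $\eta$ have the same fixed points at infinity. The following bound is known; compare \cite{FH,Kel}. We recall the argument.

\begin{lemma}\label{lem:margulis}
For an absolute constant $C$, the number $C^{-n}$ is a Margulis number for every hyperbolic $n$-manifold.
\end{lemma}

\begin{proof}
After conjugating, let $\alpha,\beta\neq1$ move $o$ by less than $\eta$. There is $A\in\mathrm O(n)$ with $\|\alpha-A\|\leq e^\eta-1$. Apply the pigeonhole principle to the eigenvalues of the powers of $A$. This gives $1\leq j\leq 2^{O(n)}$ with $\|A^j-1\|\leq1/20$. Also $\|\alpha^j-A^j\|\leq e^{j\eta}-1\leq 1/20$ for $\eta=C^{-n}$ with $C$ large. So non-trivial powers of $\alpha$ and of $\beta$ lie within $1/10$ of the identity.

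For $a,b$ in this neighborhood, $\|[a,b]-1\|\leq\|a-1\|/2$. By discreteness, the two powers generate a nilpotent group. Both have the same fixed points at infinity as a non-trivial central element.
\end{proof}

\subsection{Paths in the thick part}

Let $\Theta=\{x\in\Hn:\delta(x)\geq\mu\}$. For a set $\Lambda$ of one or two points at infinity, let $U_\Lambda$ consist of the points moved less than $\mu$ by some $\gamma\in\Gamma$ whose fixed set at infinity is $\Lambda$. The sets $U_\Lambda$ are open and disjoint, and their union is $\Hn\setminus\Theta$.

\begin{lemma}\label{lem:paths}
The set $\Theta$ is non-empty. Any two points of $\Theta\cap B(o,r)$ are joined by a path in $\Theta\cap B(o,O(n(\lambda+r)))$.
\end{lemma}

\begin{proof}
In $U_\Lambda$, flow along the rays that leave the parabolic point, or leave the axis orthogonally. Let $\gamma$ have fixed set $\Lambda$. Flowing for time $a$ multiplies $\sinh(d(z,\gamma z)/2)$ by at least $\cosh a$. In the parabolic case, the factor is $e^a$. In the loxodromic case, this follows from
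\[
\sinh^2\frac{d(z,\gamma z)}2=\cosh^2\! h\,\sinh^2\frac\ell2+\sinh^2\! h\,\sin^2\frac\phi2 .
\]
Here $h$ is the distance to the axis, $\ell$ is the translation length, and the angle $\phi$ is constant along the ray.

So $\delta$ increases strictly along the ray until it equals $\mu$. This happens at a point of $\partial U_\Lambda\subset\Theta$, at a time $a$ with $\cosh a\leq \sinh(\mu/2)/\sinh(\delta(z)/2)$. We obtain a continuous retraction onto $\Theta$, defined off the axes with $\ell<\mu$. By \eqref{eq:mdelta}, \eqref{eq:doubling} and Lemma~\ref{lem:develop}(a), it moves $z$ by at most
\[ \log(4m(z))=O(n(\lambda+d(o,z))). \]
The excluded axes form a locally finite family of lines, and $n\geq3$. So we can join the two points by a path in $B(o,r+1)$ that avoids these axes, and then retract the path.
\end{proof}

\subsection{The generators}

By \eqref{eq:mdelta} and \eqref{eq:doubling}, $m$ is polynomial on the $2$-neighborhood of $\Theta$. Choose polynomially many \textbf{sample points} on the edges of the $T_t$, which are $1$-dense in the parts of these edges inside $B(o,3\lambda+C\log Q)$. They are located. If the constant $C$ is large enough, Lemma~\ref{lem:edges} shows that each point of $\Theta$ is within distance $2$ of a $\Gamma$-translate of a sample point.

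\begin{algorithm}[Generators]\label{alg:gens}\leavevmode\\
\textbf{Input:} The developed triangulation.\\
\textbf{Output:} Finite sets $Y\subset\Hn$ and $S\subset\Gamma$.
\begin{enumerate}[nosep]
\item Tile $B(y,3)$ for every sample point $y$, with a cap large enough for all $y$ with $d(y,\Theta)\leq2$. Discard the points where the cap is exceeded.
\item Form a graph on the remaining points. List the $\gamma$ with $d(y_1,\gamma y_2)\leq5$ as in Section~\ref{sec:tiling}. Each listed $\gamma$ labels an edge from $y_1$ to $y_2$, and $\gamma^{-1}$ labels the reversed edge.
\item Find a vertex $y_0$ and a point $x_0\in\Theta\cap B(y_0,2)$. Keep only the component of $y_0$.
\item Choose a spanning tree. Replace the vertices other than $y_0$ by $\Gamma$-translates, changing the labels accordingly, so that the tree edges have label $1$.
\item Return the set $Y$ of vertices and the set $S$ of labels.
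\end{enumerate}
\end{algorithm}

If $y$ survives Step~1, then $m(y)$ is at most the cap. So all later searches take polynomial time. For Step~3, note that some point has $\delta\geq2\mu$, by Lemma~\ref{lem:paths} applied to the Margulis number $2\mu$. The function $\delta$ is $2$-Lipschitz. Hence it suffices to estimate $\min(\delta,1)$ on a $\mu/4$-dense grid in each ball $B(y,2)$. Such a grid has $(n/\mu)^{O(n)}$ points.

The points of $Y$ have polynomial distance from $o$, and the elements of $S$ have norm at most $e^{\poly}$. The tree also gives the following.
\begin{quote}
\textbf{Chains.} Given $y\in Y$ and a word $w$ in $S$ of polynomial length, we can compute a sequence of polynomially many points of $\Gamma Y$ from $y$ to $wy$, with consecutive distances at most $6$.
\end{quote}

\begin{definition}
A word in $S$ is \textbf{$r$-tame} if its length is at most $e^r$ and all its prefixes have norm at most $e^r$.
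\end{definition}

\begin{proposition}\label{prop:tame}\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
\item Every point of $\Theta$ is within distance $2$ of $\Gamma Y$.
\item Every $\gamma\in\Gamma$ with $\|\gamma\|\leq e^r$ is represented by a $(Q+r)^{O(1)}$-tame word.
\item $\Gamma$ has a presentation on $S$ whose relators are $\poly$-tame.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a path in $\Theta$ starting at $x_0$, and points $z_0,z_1,\dots$ along it with consecutive distances at most $1$. Each $z_i$ is within $2$ of some $\gamma_iy_i$, where $y_i$ survived Step~1. We start with $\gamma_0=1$ and the given $y_0$. Then $d(y_i,\gamma_i^{-1}\gamma_{i+1}y_{i+1})\leq5$, so all $y_i$ lie in the component of $y_0$. As $\Theta$ is path connected, this proves (a). Taking the $y_i$ in $Y$, we also get $\gamma_i^{-1}\gamma_{i+1}\in S$.

For (b), use the path from $x_0$ to $\gamma x_0$ given by Lemma~\ref{lem:paths}, and end with $\gamma y_0$. This writes $\gamma$ as a word whose prefixes $\gamma_i$ move $o$ by at most $(Q+r)^{O(1)}$. Delete subwords until the prefixes are distinct elements. By \eqref{eq:doubling}, the length is then at most $\exp((Q+r)^{O(1)})$.

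For (c), write each face-pairing as a $\poly$-tame word in $S$. Substitute these words into the relators of the face-pairing presentation, and into the relations that express each $s\in S$ as a word of polynomial length in the face-pairings. The result presents $\Gamma$. A product of polynomially many $\poly$-tame words and their inverses is $\poly$-tame.
\end{proof}

We regard inverse elements of $S$ as letters in their own right, and include the words $ss^{-1}$ among the relators.

\section{Testing a candidate}\label{sec:test}

\subsection{Near and far words}

Let $y\in Y$, $y'\in Y'$ and $g\in\Isom$ satisfy $d(gy,y')\leq6$. Then $\|g\|\leq e^{\poly}$. Let $\varepsilon=\exp(-Q^c)$, where the absolute constant $c$ will be chosen last. For a word $w$ in $S$ of length at most $2D$, put
\[ \Delta(w)=\min_{\gamma'\in\Gamma'}\|gwg^{-1}-\gamma'\|. \]

We estimate $\Delta(w)$ by tiling in $M'$ with a cap. Locate $gy$ from $y'$. Then follow the image under $g$ of the chain from $y$ to $wy$, locating each point from the previous one. Finally, list the $\gamma'$ with $d(gwy,\gamma'gy)\leq1$. Any unlisted $\gamma'$ has $\|gwg^{-1}-\gamma'\|\geq 1/|gy|>2\sqrt\varepsilon$.

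We declare $w$ \textbf{near} if we certify $\Delta(w)<\varepsilon$, and \textbf{far} if we certify $\Delta(w)>\sqrt\varepsilon$. If we can do neither, or if a cap is exceeded, the test fails. We use enough precision to succeed when $\Delta(w)\leq\varepsilon/2$ or $\Delta(w)\geq2\sqrt\varepsilon$, provided no cap is exceeded.

\subsection{The algorithm}

\begin{algorithm}[Approximate coset enumeration]\label{alg:test}\leavevmode\\
\textbf{Input:} A triple $(y,y',g)$ as above.\\
\textbf{Output:} Failure, or words $w_1,\dots,w_d$ with $d\leq D$, and for each $i\leq d$ and $s\in S$ an index $i\cdot s$ and an element $\psi(i,s)\in\Gamma'$ with
\[ \|gw_i\,s\,w_{i\cdot s}^{-1}g^{-1}-\psi(i,s)\|<\varepsilon. \]
\begin{enumerate}[nosep]
\item Let $w_1$ be the empty word.
\item For each pair $(i,s)$ not yet treated:
\begin{enumerate}[nosep]
\item If some $w_isw_j^{-1}$ is near, put $i\cdot s=j$ and let $\psi(i,s)$ be the witness.
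\item Otherwise, append $w_is$ to the list of words, let $i\cdot s$ be its index and put $\psi(i,s)=1$. Fail if there are now more than $D$ words.
\end{enumerate}
\item Fail unless $w_iw_j^{-1}$ is far for all $i\neq j$.
\end{enumerate}
\end{algorithm}

This takes polynomial time. We say that $(y,y',g)$ \textbf{passes} if the algorithm succeeds on it and also succeeds on $(y',y,g^{-1})$ with the two manifolds interchanged.

\begin{proposition}\label{prop:test}
For a suitable polynomial cap and a suitable $c$, the following hold.
\begin{enumerate}[label=(\alph*),nosep]
\item If $(y,y',g)$ passes, then a match exists.
\item If $\|g-g_0\|\leq\varepsilon^2$ for a match $g_0$, then $(y,y',g)$ passes.
\end{enumerate}
\end{proposition}

\begin{proof}
None of the polynomial bounds in this proof depends on $c$. Write $a\approx b$ for $\|a-b\|\leq\varepsilon e^{\poly}$. We choose $c$ so large that all such errors are below $\sqrt\varepsilon$, and that $\sqrt\varepsilon<e^{-\lambda}$.

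(a) Let words in $S$ act on $\Gamma'\times\{1,\dots,d\}$ from the right by $(\gamma',i)s=(\gamma'\psi(i,s),i\cdot s)$. This defines $i\cdot w$ and $\psi(i,w)$ for every word $w$. We claim that
\begin{equation}\label{eq:approx}
\psi(i,w)\approx gw_i\,w\,w_{i\cdot w}^{-1}g^{-1}\qquad\text{if $w$ is $\poly$-tame.}
\end{equation}
Write $w=s_1\cdots s_l$, and put $i_0=i$ and $i_j=i_{j-1}\cdot s_j$. Let $a_j=gw_{i_{j-1}}s_jw_{i_j}^{-1}g^{-1}$ and $b_j=\psi(i_{j-1},s_j)$. The partial products
\[ A_j=a_1\cdots a_j=gw_i(s_1\cdots s_j)w_{i_j}^{-1}g^{-1} \]
and their inverses have norm at most some $H\leq e^{\poly}$, by tameness. Telescoping gives
\[
b_1\cdots b_l=\Bigl(\prod_{j=1}^l\bigl(1+A_{j-1}(b_j-a_j)A_j^{-1}\bigr)\Bigr)A_l .
\]
Therefore $\|b_1\cdots b_l-A_l\|\leq H((1+\varepsilon H^2)^l-1)\leq2\varepsilon lH^3$. Since $l\leq e^{\poly}$, this proves \eqref{eq:approx}.

Apply this to a relator $w$ from Proposition~\ref{prop:tame}(c). We get $\psi(i,w)\approx gw_iw_{i\cdot w}^{-1}g^{-1}$. Step~3 forces $i\cdot w=i$, and then \eqref{eq:gap} forces $\psi(i,w)=1$. So the action descends to $\Gamma$. The stabilizer $K$ of the index $1$ has index at most $D$, and $\varphi=\psi(1,\cdot)\colon K\to\Gamma'$ is a homomorphism. The second run gives words $w_j'$, a subgroup $K'$ of index at most $D'$ and a homomorphism $\varphi'=\psi'(1,\cdot)\colon K'\to\Gamma$.

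By Schreier's lemma, $K$ is generated by words $\kappa$ of length at most $2D$ in the face-pairings. Fix one and put $\gamma'=\varphi(\kappa)$. By Proposition~\ref{prop:tame}(b) and \eqref{eq:approx}, we have $\gamma'\approx g\kappa g^{-1}$. In particular, $\|\gamma'\|\leq e^{\poly}$. So the same two statements apply to $\gamma'$ in the second run. With $j=1\cdot\gamma'$, they give
\[
\psi'(1,\gamma')\approx g^{-1}\gamma'(w'_j)^{-1}g,\qquad\text{hence}\qquad \kappa^{-1}\psi'(1,\gamma')\approx g^{-1}(w'_j)^{-1}g .
\]
The left side lies in $\Gamma$. Step~3 forces $j=1$, and \eqref{eq:gap} gives $\psi'(1,\gamma')=\kappa$. Thus $\varphi(K)\subset K'$ and $\varphi'\varphi$ is the identity. By symmetry, $\varphi\colon K\to K'$ is an isomorphism, so a match exists.

(b) Let $K=\Gamma\cap g_0^{-1}\Gamma'g_0$. Sort the elements of $\Gamma'$ that move $g_0z$ by at most $1$ into left cosets of $g_0Kg_0^{-1}$. With \eqref{eq:doubling}, this gives $m'(g_0z)\leq D'e^{O(n)}m(z)$. For the points $z$ of our chains, $m(z)$ is polynomial and $d(gz,g_0z)\leq1$. So $m'(gz)$ is polynomial, and a suitable cap is never exceeded.

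If $w\in K$, then $\Delta(w)\leq\varepsilon^2e^{\poly}$, so $w$ is near. Suppose that $w\notin K$, and put $h=g_0wg_0^{-1}$. The group $K\cap w^{-1}Kw$ has index at most $D^2$ in $\Gamma$, so it has generators $\kappa$ of norm at most $e^{\poly}$. For $\kappa'=g_0\kappa g_0^{-1}$ and any $\gamma'\in\Gamma'$, both $h\kappa'h^{-1}$ and $\gamma'\kappa'\gamma'^{-1}$ lie in $\Gamma'$.

If $\|h-\gamma'\|$ is below a suitable bound $e^{-\poly}$, then these two elements coincide for each generator, by \eqref{eq:gap}. Then $h^{-1}\gamma'$ centralizes a lattice, so $h=\gamma'$. This contradicts $w\notin K$. Hence $h$ has distance at least $e^{-\poly}$ from $\Gamma'$, and $w$ is far when $c$ is large.

So the algorithm enumerates exactly the right cosets of $K$, and it succeeds. The same holds for $g^{-1}$.
\end{proof}

\section{Finding candidates}\label{sec:frames}

\subsection{Short elements in every direction}

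Let $\theta$ be a sufficiently small absolute multiple of $\mu$. Let $R=C(\log Q)/n$, with $C$ a sufficiently large absolute constant. Note that $e^{nR}$ is polynomial.

\begin{lemma}\label{lem:return}
Let $K\subset\Gamma$ have index at most $D$, let $\delta(x)\geq\mu/2$, and let $u$ be a unit tangent vector at $x$. There is $\alpha\in K$ with $\log(1/\theta)\leq d(x,\alpha x)\leq R$ such that the directions from $x$ to $\alpha x$ and to $\alpha^{-1}x$ make angle at most $\theta$ with $u$.
\end{lemma}

\begin{proof}
Let $r_0=2\log(100/\theta)$. By \eqref{eq:mdelta} and \eqref{eq:doubling}, the number $N$ of elements moving $x$ by at most $r_0$ is polynomial. For $r\geq1$, let $\Omega$ consist of the points at distance between $r$ and $r+1$ from $x$, in directions within $\theta/2$ of $u$. Then $\vol\Omega\geq(\theta/n)^{O(n)}e^{(n-1)r}$. So $\vol\Omega>ND\vol M$ for some $r=O((\log Q)/n)$. We may assume $R\geq2r+2$.

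Some point of $K\backslash\Hn$ has more than $N$ preimages in $\Omega$. Hence there are $\alpha\in K$ and $z\in\Omega$ with $\alpha z\in\Omega$ and $a=d(x,\alpha x)>r_0$. The triangle inequality gives $a\leq2r+2$.

Put $b=d(x,\alpha z)$, and let $\phi$ be the angle at $x$ between $\alpha x$ and $\alpha z$. Since $d(\alpha x,\alpha z)\leq b+1$, the law of cosines gives
\[ (1-\cos\phi)\sinh a\,\sinh b\leq\cosh(b+1). \]
Thus $\phi\leq 50e^{-a/2}\leq\theta/2$. Interchanging $z$ and $\alpha z$ gives the claim for $\alpha^{-1}$.
\end{proof}

For $\alpha_1,\alpha_2,\alpha_3\in\Isom$, consider the attracting fixed points of $\alpha_1\alpha_2$, $\alpha_2\alpha_3$ and $\alpha_3\alpha_1$. If they exist and are distinct, we call the incenter of their ideal triangle the \textbf{anchor} of the triple. Conjugating the triple by $g$ moves its anchor by $g$.

\begin{lemma}\label{lem:anchor}
Let $K$ be as above and $x\in\Theta$. There are $\alpha_1,\alpha_2,\alpha_3\in K$, each moving $x$ by at most $R$, whose anchor $p$ satisfies $d(p,x)\leq\mu/4$. Iterating the three products on any point of $B(x,2)$ converges to their attracting fixed points at a uniform geometric rate, as seen from $x$.
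\end{lemma}

\begin{proof}
Use coordinates with $x$ at the origin. Take coplanar unit vectors $u_1,u_2,u_3$ at mutual angles $2\pi/3$, and let $\alpha_i$ be given by Lemma~\ref{lem:return} for $u_i$. Put $l_i=(1,u_i)$ and $P_iz=-(z\cdot l_i)l_i$. Writing $\alpha_i$ as a boost between two elements of $\mathrm O(n)$ gives
\[ 2e^{-d(x,\alpha_ix)}\alpha_i=P_i+O(\theta) \]
in operator norm. So a positive multiple of $\alpha_i\alpha_{i+1}$ is within $O(\theta)$ of $P_iP_{i+1}$, with indices modulo $3$.

The operator $P_iP_{i+1}$ has rank one, bounded norm, and eigenvector $l_i$ with eigenvalue $9/4$. Hence $\alpha_i\alpha_{i+1}$ has a simple dominant eigenvalue, with eigenvector $l_i+O(\theta)$, and power iteration converges with ratio $O(\theta)$. The triangle spanned by the $l_i$ has incenter $x$, so $d(p,x)=O(\theta)$.
\end{proof}

\subsection{Isolating a basis}\label{sec:isolate}

Let $0<\rho\leq1\leq A$. Let $V$ be a finite subset of a Euclidean $n$-space, whose vectors have length at most $A$ and mutual distances at least $\rho$. Assume that
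\begin{equation}\label{eq:spread}
\text{for every unit vector $u$ there is $v\in V$ with $u\cdot v\geq1$.}
\end{equation}
Put $\beta=\rho^2/(9n^4A)$. For a vector $\omega$ and an unordered basis $B\subset V$, define the \textbf{score}
\[ \sigma_\omega(B)=\sum_{v\in B}\omega\cdot v+\frac\beta n\log|\det B|. \]
An \textbf{exchange} replaces one vector of a basis by another vector of $V$.

\begin{lemma}\label{lem:isolate}
There are a basis $B_0\subset V$ and a vector $\omega_0$ with $|\omega_0|\leq\sqrt n$ such that the following holds whenever $|\omega-\omega_0|\leq\beta/(8A)$. Every basis $B\neq B_0$ admits an exchange that increases $\sigma_\omega$ by at least $\beta/4$.
\end{lemma}

\begin{proof}
The function $f(\omega)=\max_B\sigma_\omega(B)$ is convex and $nA$-Lipschitz. Choose orthonormal coordinates with basis $e_1,\dots,e_n$. Put $\tau=\rho/(3n^3A)$, so that $\beta=n^2A\tau^2$. The second difference
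\[ f(\omega+\tau e_j)+f(\omega-\tau e_j)-2f(\omega) \]
is non-negative. Its integral as the $j$th coordinate runs over $[0,1]$ reduces to boundary terms, and is at most $2nA\tau^2$. So at some $\omega_0\in[0,1]^n$, all $n$ second differences are at most $2n^2A\tau^2=2\beta$. Write $\sigma=\sigma_{\omega_0}$, and let $B_0$ maximize $\sigma$.

We claim that every exchange in $B_0$ lowers $\sigma$ by more than $\beta$. Suppose instead that $B_1=B_0-a+b$ has $\sigma(B_1)\geq\sigma(B_0)-\beta$. Bound the two values $f(\omega_0\pm\tau e_j)$ from below, one by the score of $B_0$ and the other by the score of $B_1$. This gives $\tau|a_j-b_j|-\beta\leq2\beta$ for every $j$. Then $|a-b|\leq3\sqrt n\,\beta/\tau<\rho$, a contradiction.

Now let $B\neq B_0$ and choose $a\in B_0\setminus B$. Expanding $a$ in the basis $B$ by Cramer's rule gives
\[ \det B_0\,\det B=\sum_{b\in B}\pm\det(B_0-a+b)\,\det(B-b+a). \]
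Some term is at least $1/n$ of the left side in absolute value. For this $b$,
\[
\sigma(B-b+a)-\sigma(B)\geq\sigma(B_0)-\sigma(B_0-a+b)-\frac{\beta\log n}n>\frac\beta2 .
\]
Replacing $\omega_0$ by $\omega$ changes the left side by at most $2A|\omega-\omega_0|\leq\beta/4$.
\end{proof}

Given $\omega$ with $|\omega|\leq n$, the \textbf{exchange search} works as follows. By \eqref{eq:spread}, we can pick vectors one at a time, each at distance at least $1/2$ from the span of the previous ones. This gives a basis with $|\det|\geq2^{-n}$. Then perform exchanges as long as one has an estimated gain of at least $\beta/8$, where estimates have error below $\beta/16$.

Each step gains at least $\beta/16$. So there are $(nA/\rho)^{O(1)}$ steps, and every basis reached has $|\det|\geq\exp(-(nA/\rho)^{O(1)})$. Exchanges leading to much smaller determinants can be rejected without estimating the gain. Thus $(nA/\rho)^{O(1)}$ bits of precision suffice. If $\omega$ is as in Lemma~\ref{lem:isolate}, the search ends at $B_0$.

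\subsection{The algorithm}

For $p\in\Hn$, let $V(p,r)$ be the orthogonal projection of $\Gamma p\cap B(p,r)$ to the Euclidean space $p^\perp$. Its vectors have length at most $e^r$ and mutual distances at least $\delta(p)$. An ordered basis of $p^\perp$ determines a \textbf{frame} $F\in\Isom$. Its first column is $p$, and its other columns come from the basis by Gram--Schmidt. We use Section~\ref{sec:isolate} with $\rho=\mu/2$ and $A=e^{R+1}$. Then $(nA/\rho)^{O(n)}$ is polynomial.

\begin{algorithm}[Frames]\label{alg:frames}\leavevmode\\
\textbf{Input:} The developed triangulation and the set $Y$.\\
\textbf{Output:} A list of pairs $(y,F)$ with $y\in Y$, $F\in\Isom$ and $d(y,Fo)\leq3$.
\begin{enumerate}[nosep]
\item For each $y\in Y$, list the elements of $\Gamma$ moving $y$ by at most $R+4$.
\item For each triple of listed elements, approximate its anchor $p$ by power iteration from $y$. Continue only if the result is within distance $3$ of $y$.
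\item For each $r$ in a grid in $(R,R+1)$ of inverse polynomial mesh, compute $V=V(p,r)$.
\item If $D=D'=1$: run the exchange search for each $\omega$ in a $\beta/(8A)$-dense grid in the ball of radius $n$ in $p^\perp$. Output the frames of all orderings of the resulting bases.
\item Otherwise: output the frames of all ordered bases in $V$.
\end{enumerate}
\end{algorithm}

Most branches of this computation are meaningless, and only one has to be right. We run each branch with fixed polynomial precision and a polynomial time limit. It ends with a rational matrix. We keep the matrix only if it is close to $\Isom$, and turn it into an exact element $F$ by Gram--Schmidt. We discard $F$ unless we can certify $d(y,Fo)<3$. The total time is $Q^{O(1)}$ if $D=D'=1$, and $Q^{O(n)}$ in general.

\begin{proposition}\label{prop:frames}
Suppose that a match exists. For suitable polynomial precision, mesh and time limit, the lists for $M$ and $M'$ contain pairs $(y,F)$ and $(y',F')$ such that $F'F^{-1}$ is within $\varepsilon^2$ of a match.
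\end{proposition}

\begin{proof}
Let $g$ be a match and $K=\Gamma\cap g^{-1}\Gamma'g$. The set $g^{-1}\Theta'$ is non-empty, connected and $K$-invariant. If it missed $\Theta$, it would lie in a single $U_\Lambda$, and the lattice $K$ would preserve $\Lambda$. This is impossible. So there is $x\in\Theta$ with $gx\in\Theta'$.

Replacing $g$ by an element of $\Gamma'g\Gamma$ gives another match. By Proposition~\ref{prop:tame}(a), we may therefore assume that $d(x,y)\leq2$ and $d(gx,y')\leq2$ for some $y\in Y$ and $y'\in Y'$.

Take the triple in $K$ given by Lemma~\ref{lem:anchor}, with anchor $p$. It is listed at $y$, and its conjugate by $g$ is listed at $y'$. So the two runs compute $p$ and $gp$ to any prescribed polynomial number of bits. We have $\delta(p)\geq\mu/2$. By Lemma~\ref{lem:return} at $p$, the projection of $Kp\cap B(p,R)$ satisfies \eqref{eq:spread}. In particular, it contains a basis $B$ with $|\det B|\geq1$. If Step~5 applies, then the two runs encounter $B$ and $gB$.

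Suppose that $D=D'=1$. Then $V'(gp,r)=gV(p,r)$ for all $r$. Only polynomially many distances $d(p,\gamma p)$ are at most $R+2$. So some $r$ in the grid is at an inverse polynomial distance from all of them, and both sets are computed without ambiguity for this $r$. Apply Lemma~\ref{lem:isolate} to $V(p,r)$, and transport its conclusion by $g$. The grids of Step~4 contain vectors close enough to $\omega_0$ and to $g\omega_0$. So the two runs find $B=B_0$ and $gB$.

In both cases, $|\det B|\geq e^{-\poly}$, so Gram--Schmidt loses only polynomially many bits. For corresponding orderings of $B$ and $gB$, the exact frames satisfy $F'=gF$.
\end{proof}

\section{Homeomorphisms and covers}\label{sec:proofs}

Run Algorithms~\ref{alg:gens} and~\ref{alg:frames} for both manifolds. For all pairs $(y,F)$ and $(y',F')$, put $g=F'F^{-1}$. Then $d(gy,y')\leq6$, and we check whether $(y,y',g)$ passes. By Propositions~\ref{prop:test} and~\ref{prop:frames}, some triple passes if and only if a match exists. The time is $Q^{O(1)}$ for $D=D'=1$ and $Q^{O(n)}$ in general.

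\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $D=D'=1$. Shrinking a given Margulis number by a factor of at most $4$ meets the conventions of Section~\ref{sec:verified}. Then $Q^{O(1)}=(n/\mu)^{O(n)}L^{O(1)}$. By Lemma~\ref{lem:margulis}, we can always take $\mu=2^{-O(n)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uniform}]
Expand a neighborhood of one cusp until it touches itself. In the upper half-space model, let it lift to the horoball above height $1$. Another lift is a ball of diameter $1$. The translates of this ball under the stabilizer of $\infty$ have disjoint interiors. So the cusp cross section contains an embedded Euclidean ball of radius $1/2$, and $\vol M\geq (c_1/n)^{n/2}$ for an absolute $c_1>0$.

Each simplex has volume at most $\pi/(n-1)!$, so $L\geq (c_2n)^{n/2}$ for an absolute $c_2>0$. Hence $n^n=L^{O(1)}$ and $n=O(\log L)$. Both claims now follow from Theorem~\ref{thm:main}.
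\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:covers}(a) and (b)]
Part (a) is the bound $Q^{O(n)}$. By the Kazhdan--Margulis theorem, the covolumes of lattices in $\Isom$ have a lower bound $c_n>0$. For (b), apply (a) with $D=1$ and $D'=\lceil\pi L/c_n\rceil$.
\end{proof}

\section{Commensurability}\label{sec:comm}

Now $n$ is fixed. Call a quantity \textbf{bounded} if it is at most $L^{C_n}$, for a constant $C_n$ depending only on $n$. Theorem~\ref{thm:covers}(c) follows from part (a) and the crude estimate below. Its non-arithmetic case is a standard argument; see \cite[Section~1]{GHH}. For related estimates on arithmetic $3$-manifolds, see \cite{DMP}.

We use the following classical results.
\begin{itemize}[nosep]
\item The commensurator of a non-arithmetic lattice is discrete (Margulis; see \cite{WM}).
\item A non-cocompact arithmetic lattice in $\Isom$ has a finite index subgroup that preserves a $\Z$-lattice in $\R^{1,n}$ \cite[Section~6.4]{WM}.
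\item In an isotropic non-degenerate rational quadratic space of dimension at least $3$, any two lattices that are maximal among those with integer quadratic form are isometric (Eichler; see \cite[Sections~91, 102 and 104]{OM}).
\item Every invertible residue class modulo $N\geq2$ contains a prime of size $N^{O(1)}$ (Linnik; see \cite[Chapter~18]{IK}).
\end{itemize}

\begin{lemma}\label{lem:comm}
Suppose that $M$ is cusped or non-arithmetic, and that $M'$ is commensurable with $M$. Then they have a common cover of bounded degrees.
\end{lemma}

\begin{proof}
We may assume that $\Gamma\cap\Gamma'$ has finite index in both groups. It suffices to show that, after a further conjugation, subgroups of bounded index in $\Gamma$ and $\Gamma'$ lie in a common discrete group. That group has covolume at least $c_n$, so both subgroups have bounded index in it, and so does their intersection. In the non-arithmetic case, use the commensurator. From now on, $\Gamma$ is cusped and arithmetic.

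\emph{A ring with integer traces.} Let $\cO$ be the ring generated by the unipotent elements of $\Gamma$. It is normalized by $\Gamma$ and closed under Lorentzian adjoints. A unipotent element is a rational polynomial in any of its positive powers. This has two consequences. First, $\QQ\cO=\QQ\cO'$. Second, products of unipotent elements of $\Gamma$ are rational with respect to the virtually invariant lattice. Their eigenvalues are algebraic integers, since some power preserves that lattice. So all traces in $\cO$ are integers.

\emph{A lattice with bounded Gram matrix.} Write $x\otimes y$ for the operator $z\mapsto(y\cdot z)x$. Take two tangent lifts of a maximal cusp neighborhood, as in the proof of Corollary~\ref{cor:uniform}. Write them as $\{x\cdot l>-1\}$ and $\{x\cdot l'>-1\}$, so that $l\cdot l'=-2$. For $a,b\in\{l,l'\}^\perp$, put
\[ X_a=a\otimes l-l\otimes a,\qquad Z_b=b\otimes l'-l'\otimes b. \]
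The element $\exp X_a$ translates the first horosphere by distance $|a|$. By Bieberbach's theorem and the bound on $\vol M$, the $a$ with $\exp X_a\in\Gamma$ form a lattice of bounded covolume. Its non-zero vectors have length at least $1$. By Minkowski's second theorem, it contains independent vectors $a_1,\dots,a_{n-1}$ of bounded length. The two horoballs are equivalent under $\Gamma$, so $\exp Z_b\in\Gamma$ for some $b$ with $|b|=|a_1|$.

Rescale $l,l',a_i,b$, keeping the operators unchanged, so that $l\cdot l'=-1$ and $|b|=1$. The $|a_i|$ remain bounded. If $u=\exp X_a\in\Gamma$, then $\cO$ contains $u-u^{-1}=2X_a$ and $u+u^{-1}-2=X_a^2=-|a|^2\,l\otimes l$. Likewise, it contains $Z_b^2=-l'\otimes l'$. Hence $|a|^2=\tr(X_a^2Z_b^2)$ is an integer. So the lattice $E$ spanned by $l,l',2a_1,\dots,2a_{n-1}$ has an integer Gram matrix $q$ with bounded entries.

Since $X_al'=-a$ and $X_a^2l'=|a|^2l$, we have $\cO l'\supset|a_1|^2E$. Multiplying $l'\otimes l'$ on both sides by elements of $\cO$ gives $\cO\supset|a_1|^4E\otimes E$. Integrality of traces then gives $\cO\subset|a_1|^{-4}E^*\otimes E^*$, where $E^*$ is the dual lattice. As $\End E=E\otimes E^*$, the bounded integer $N=|a_1|^4|\det q|$ satisfies
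\begin{equation}\label{eq:order}
N\End E\subset\cO\subset N^{-1}\End E .
\end{equation}

\emph{Comparing the two lattices.} Construct $E'$ and $q'$ from $\Gamma'$ in the same way. Then $\End(\QQ E)=\End(\QQ E')$. The image of a rank one element of this algebra is a line containing non-zero vectors of both $\QQ E$ and $\QQ E'$. Applying the algebra to these vectors shows that $\QQ E'$ is a real multiple of $\QQ E$. So $q'\cong hq$ over $\QQ$ for a squarefree positive integer $h$.

We can take $h$ bounded. Put $N_0=2|\det q\det q'|$, and write $h=h_1h_2$ with $h_1\mid N_0$ and $h_2$ prime to $N_0$. If $n+1$ is odd, comparing determinants gives $h_2=1$. If $n+1$ is even, choose a bounded prime $r\equiv h_2\pmod{4N_0}$. The forms $h_1rq$ and $q'$ have the same determinant up to squares. They are isometric over $\R$ and at the primes dividing $N_0$, where $r/h_2$ is a square. They are isometric at the primes not dividing $N_0r$, where both are unimodular. By Hilbert reciprocity, they are isometric at $r$. So $q'\cong h_1rq$ by the Hasse--Minkowski theorem.

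Now $\sqrt h\,E$ and $E'$ have bounded determinants, so they have bounded index in maximal lattices. These maximal lattices are isometric by Eichler's theorem. Up to sign, the isometry lies in $\Isom$. After conjugating $\Gamma'$ by it, one lattice $E_0$ contains both $\sqrt h\,E$ and $E'$ with bounded index. So \eqref{eq:order} holds for both $\cO$ and $\cO'$, with $E_0$ in place of $E$ and a larger bounded $N$.

All $\Gamma$-conjugates of $\End E_0$ lie between $N\cO$ and $N^{-1}\cO$, so their number is bounded. The same holds for $\Gamma'$. Thus subgroups of bounded index in $\Gamma$ and $\Gamma'$ lie in the normalizer of $\End E_0$ in $\Isom$, which is discrete.
\end{proof}

\appendix
\section{Notation}\label{app:notation}

\begin{tabular}{@{}lp{12.5cm}@{}}
$L$, $D$, $D'$ & Length of the input and bounds on the covering degrees.\\
$\mu$, $Q$, $\poly$ & Half of a Margulis number, $(n/\mu)^nLDD'$, and a quantity $Q^{O(1)}$; see Section~\ref{sec:verified}.\\
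$T_t$, $\lambda$ & Developed simplices and the bound of Lemma~\ref{lem:develop}.\\
$\delta(x)$, $m(x)$ & Least displacement at $x$, and number of elements moving $x$ by at most $1$.\\
$\Theta$, $Y$, $S$ & Thick part of $\Hn$, net and generators; see Section~\ref{sec:thick}.\\
$\varepsilon$, $\psi$ & Tolerance and table of Algorithm~\ref{alg:test}.\\
$R$, $p$, $V(p,r)$, $F$ & Search radius, anchor, projected orbit and frame; see Section~\ref{sec:frames}.
\end{tabular}

\end{document}
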